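\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[de Branges spaces without doubling]{Sampling and interpolation in de Branges spaces without the doubling condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marzo, Nitzan and Olsen described, up to the critical density, the real sampling and interpolating sequences of a de Branges space whose phase gives a doubling measure. We prove density theorems which assume nothing about the phase and which apply to complex sequences. Points are counted against Green functions of slit planes instead of intervals, and the count carries a boundary term, a multiple of the total variation of the Green function. For doubling phases, and many others, this term is negligible and there is a single critical density. In general it cannot be dropped. For locally doubling phases we find its best constant, $1/4$, in both the necessary and the sufficient conditions.
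\end{abstract}

\maketitle

\section{Introduction}

\subsection{de Branges spaces and their local scale}

Write $f^*(z)=\overline{f(\bar z)}$, and let $H^2_\pm$ be the Hardy spaces of the half-planes $\C_\pm$. Throughout, $E$ is a Hermite-Biehler function: it is entire, has no real zeroes, and $|E^*|<|E|$ in $\C_+$. The de Branges space $H(E)$ consists of the entire functions $f$ with $f/E\in H^2_+$ and $f/E^*\in H^2_-$, normed by $\|f/E\|_{L^2(\R)}$. On $\R$, the inner function $\Theta=E^*/E$ equals $e^{2i\phi}$, where $\phi$ is the increasing phase function. We put $d\mu=\phi'\,dx$.

Let $K_z$ be the reproducing kernel at $z$ and $\widetilde K_z=K_z/\|K_z\|$. A sequence $\Lambda\subset\C$ is \emph{Bessel}, \emph{sampling} or \emph{interpolating} if $\{\widetilde K_\lambda\}$ is, respectively, a Bessel system, a frame or a Riesz sequence.

The phase is \emph{locally doubling} if $\phi'(x)\simeq\phi'(y)$ whenever $|\phi(x)-\phi(y)|\le1$. This holds when $\mu$ is doubling, and it is essentially the one component condition on $\Theta$; see \cite[Lemma 2, Corollary 1]{MNO}.

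Every $E$ has a natural local scale. With $I(x,r)=(x-r,x+r)$, define $\rho$ and $\nu$ by
\[
\mu\big(I(x,10\rho(x))\big)=1,\qquad \rho(x+iy)=\rho(x)+|y|,\qquad d\nu=\frac{dx}{\rho(x)} .
\]
None of these intervals is strictly inside another, so $\rho$ is $\frac1{10}$-Lipschitz on $\R$. In particular, both half-lines have infinite $\nu$-measure. We also put
\[
\Phi=\log\max(|E|,|E^*|),\qquad \kappa(z)=\|K_z\|^2e^{-2\Phi(z)}.
\]

\begin{definition}
A sequence $\Lambda$ is \emph{separated} if the discs $D(\lambda,\eta\rho(\lambda))$ are disjoint for some $\eta>0$. It is a \emph{Carleson sequence} if, in addition, $\sum_{|\lambda-x|<R}|\Im\lambda|\lesssim R$ for $x\in\R$ and $R>0$. It is \emph{regular} if $\inf_\Lambda\rho\kappa>0$.
\end{definition}

When the phase is locally doubling, $\nu\simeq\mu$ and \emph{every sequence is regular} (Lemma \ref{local}). A real sequence is then Carleson exactly when it is separated in the metric $|\phi(x)-\phi(y)|$.

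\subsection{From intervals to Green functions}

Let $\omega_z$ denote the harmonic measure on $\R$ seen from $z$, a point mass if $z$ is real, and let $\omega_\Lambda=\sum_\Lambda\omega_\lambda$. The Beurling densities are
\[
D^-_\phi(\Lambda)=\liminf_{r\to\infty}\inf_{\mu(I)=r}\frac{\omega_\Lambda(I)}r,\qquad
D^+_\phi(\Lambda)=\limsup_{r\to\infty}\sup_{\mu(I)=r}\frac{\omega_\Lambda(I)}r,
\]
where $I$ runs over intervals. Marzo, Nitzan and Olsen \cite{MNO} proved that if $\mu$ is doubling and $\Lambda$ is real and separated, then $D_\phi^->1/\pi$ implies sampling, $D_\phi^+<1/\pi$ implies interpolation, and the non-strict inequalities are necessary. Their theorem extends the classical one for the Paley-Wiener space \cite{Beu,Seip}, and its proof adapts the Fock space methods of \cite{MMO}.

Beyond doubling, the results we know of concern special classes. Weighted Paley-Wiener spaces are treated in \cite{LS}, and Anjali and Srivastava \cite{AS} recently studied a non-doubling family among them. Spaces with very sparse zeroes are treated in \cite{BMS}. The small Fock space of \cite{BDHK} is a de Branges space in which points must be counted in annuli; see also \cite{KO}. Complex sequences in the Bernstein space were described through harmonic measure by Ortega-Cerd\`a and Seip \cite{OS1}. The same authors characterised Fourier frames in terms of auxiliary Hermite-Biehler functions \cite{OS2}, an approach carried over to de Branges spaces in \cite{AW}.

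Our densities use Green functions, as do Seip's densities in the disc \cite{Seip}. Divide $\R$, starting from $0$, into consecutive closed intervals $I_n$ with $\nu(I_n)=1$. We call them \emph{cells}. Let $x_n$ be the midpoint of $I_n$, and let $z_n=x_n+i|I_n|$.

\begin{definition}
Let $F\ne\R$ be the union of all but finitely many cells, and let $\Omega=\C\setminus F$. The family $\G$ consists of the restrictions to $\R$ of the Green functions $G_\Omega(\cdot,z_n)$, for all such $F$ and all $n$. At non-real points, $G(z)$ means $\int G\,d\omega_z$. With $\Var G=\int_\R|G'|$ and $b\in\R$, we set
\begin{align*}
d^-_b(\Lambda)&=\liminf\ \frac{\sum_\Lambda G(\lambda)-\frac1\pi\int G\,d\mu-b\Var G}{\int G\,d\nu},\\
d^+_b(\Lambda)&=\limsup\ \frac{\sum_\Lambda G(\lambda)-\frac1\pi\int G\,d\mu+b\Var G}{\int G\,d\nu},
\end{align*}
where $G\in\G$ and $\int G\,d\nu\to\infty$.
\end{definition}

Thus $d_b^\pm$ measures the excess of $\Lambda$ over $\mu/\pi$, and the critical value is $0$. The function $G$ has one hump on each component of $\R\setminus F$. So the boundary term counts $2b$ points at the top of each hump.

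\subsection{Main results}

\begin{theorem}\label{samp}
Let $E$ be any Hermite-Biehler function, and let $\Lambda\subset\C$.
\begin{itemize}
\item[(a)] If $\Lambda$ is sampling, then it is a finite union of Carleson sequences and $d^-_{-1/2}(\Lambda)\ge0$. If it is also regular, it contains a sampling Carleson sequence $\Lambda'$ with $d^-_{-1/4}(\Lambda')\ge0$.
\item[(b)] If $\Lambda$ is Bessel and contains a Carleson sequence $\Lambda'$ with $d^-_{1/4}(\Lambda')>0$, then $\Lambda$ is sampling.
\end{itemize}
\end{theorem}

A regular sequence is Bessel if and only if it is a finite union of Carleson sequences (Lemma \ref{carl}). For interpolation we have the following.

\begin{theorem}\label{interp}
Let $E$ be any Hermite-Biehler function, and let $\Lambda\subset\C$.
\begin{itemize}
\item[(a)] If $\Lambda$ is interpolating, then it is a Carleson sequence and $d^+_{-1/2}(\Lambda)\le0$. If it is also regular, then $d^+_{-1/4}(\Lambda)\le0$.
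\item[(b)] If $\Lambda$ is a Carleson sequence and $d^+_{1/4}(\Lambda)<0$, then $\Lambda$ is interpolating.
\end{itemize}
\end{theorem}

Under a mild condition the boundary term disappears, and only the critical case is left open.

\begin{theorem}\label{flat}
Suppose that there is $c>0$ such that
\begin{equation}\label{W}
\sup_{x\in\R}\nu\big(I(x,\min\{A\rho(x),c|x|\})\big)<\infty\qquad\text{for every }A>0.
\end{equation}
Then $d_b^\pm=d^\pm$ does not depend on $b$. If $\mu$ is doubling, then \eqref{W} holds, and for Carleson sequences $d^\pm$ is positive, zero or negative together with $D_\phi^\pm-1/\pi$.
\end{theorem}

We therefore recover the theorem of \cite{MNO}, now for arbitrary complex sequences. Condition \eqref{W} also holds if $\rho'\to0$ at infinity, or if $\rho(x)\simeq\rho(y)$ for $\frac12\le x/y\le2$. The latter covers every phase with $\phi'\simeq(1+|x|)^{\alpha_\pm}$ on the two half-lines, whatever the real exponents. Such a phase is doubling only if $\alpha_+=\alpha_->-1$, and locally doubling only if $\alpha_\pm\ge-1$.

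One would like a single threshold in all one component spaces. For the densities $d^\pm_b$ this is false, and none of the four constants $1/4$ can be improved.

\begin{theorem}\label{sharp}
Let $b<1/4$. Each of the following occurs for a real separated sequence $\Lambda$ in a space with locally doubling phase:
\begin{itemize}
\item[(i)] $d_b^-(\Lambda)>0$, but $\Lambda$ is not sampling;
\item[(ii)] $d_b^+(\Lambda)<0$, but $\Lambda$ is not interpolating;
\item[(iii)] $\Lambda$ is sampling and interpolating, but $d^-_{-b}(\Lambda)<0$;
\item[(iv)] $\Lambda$ is sampling and interpolating, but $d^+_{-b}(\Lambda)>0$.
\end{itemize}
Moreover, for each $b<1/2$, some de Branges space has an interpolating sequence with $d^+_{-b}(\Lambda)>0$.
\end{theorem}

We do not know whether $1/2$ is also optimal in Theorem \ref{samp}. The theorems say nothing between the two thresholds. In particular, where $\mu$ is much smaller than $\nu$, the sufficient conditions may be met by no sequence at all.

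\subsection{Outline of the paper}

Section \ref{prel} contains the local estimates and the potential theory. In Section \ref{constr} we pass to a Toeplitz operator, following the method of Hru\v s\v c\"ev, Nikolskii and Pavlov \cite{HNP}, and construct a multiplier. Splitting a phase into an increasing part and a conjugate function is an idea used in \cite{OS2,MP}. The new step is to round the increasing part to integers by a fixed point argument, which produces the constant $1/4$. Section \ref{main} contains the proofs of the four theorems.

\section{Preliminaries}\label{prel}

We write $dm$ for area measure and $\tilde v$ for the conjugate function of $v$. Absolutely continuous measures are identified with their densities.

\subsection{Pointwise estimates and Carleson sequences}

Let $B_z=D(z,\rho(z)/4)$. Put $E_z=E$ if $\Im z\ge0$, and $E_z=E^*$ otherwise.

\begin{lemma}\label{local}
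We have $\phi'\lesssim1/\rho$ on $\R$. On $B_z$ we have $|E_z|\simeq e^\Phi$ and $\kappa\simeq\kappa(z)\lesssim1/\rho(z)$. If the phase is locally doubling, then $\phi'\simeq1/\rho$ on $\R$ and $\kappa\simeq1/\rho$ on $\C$.
\end{lemma}

\begin{proof}
By symmetry, let $z=x+iy\in\C_+$. Then $\kappa(z)=(1-|\Theta(z)|^2)/(4\pi y)$. With $w$ running over the zeroes of $\Theta$, and some $\sigma\ge0$,
\[
\phi'(x)=\sigma+\sum\frac{\Im w}{|x-w|^2},\qquad
-\log|\Theta(z)|=2\sigma y+\frac12\sum\log\Big(1+\frac{4y\Im w}{|z-w|^2}\Big).
\]
A zero in $D(x,10\rho(x))$ would by itself give $I(x,10\rho(x))$ a mass above $\pi/2$. So there is none, and $|\zeta-w|\simeq|x-w|$ for $\zeta\in D(x,5\rho(x))$. Hence $\phi'\simeq\phi'(x)$ on $I(x,5\rho(x))$, which gives $\phi'(x)\rho(x)\lesssim1$. Also $|\log|\Theta(\zeta)||\simeq|\Im\zeta|\phi'(x)$ in that disc. This settles the case $y\le\rho(x)$. Otherwise $B_z\subset D(z,y/2)$, and we apply the Schwarz-Pick lemma.

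For a locally doubling phase, $\phi'\rho\simeq1$ by the definition of $\rho$. Then the mean of $|\Theta-c|^2$ over a cell is $\gtrsim1$ for every constant $c$. If $y>\rho(x)$, the cells inside $I(x,2y)$ have total length $\gtrsim y$. Thus $1-|\Theta(z)|^2=\int|\Theta-\Theta(z)|^2d\omega_z\gtrsim1$.
\end{proof}

\begin{lemma}\label{carl}
\begin{itemize}
\item[(a)] If $\Lambda$ is a finite union of Carleson sequences, then $\sum\rho(\lambda)^{-1}1_{B_\lambda}dm$ is a Carleson measure in both half-planes, and
\begin{equation}\label{Csum}
\sum_\Lambda\frac{\rho(\lambda)}{(\rho(z)+|z-\lambda|)^2}\lesssim\frac1{\rho(z)},\qquad z\in\C.
\end{equation}
\item[(b)] A Bessel sequence is a finite union of Carleson sequences. For regular sequences the converse holds.
\item[(c)] If $f\mapsto(\langle f,\widetilde K_\lambda\rangle)$ has a range containing $\ell^2$, then $\Lambda$ is a Carleson sequence.
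\item[(d)] A regular sampling sequence contains a sampling Carleson sequence.
\end{itemize}
\end{lemma}

By (b) and (c), a regular sequence is interpolating as soon as all interpolation problems are solvable, which is the definition used in \cite{MNO}.

\begin{proof}
(a) The discs $B_\lambda$ have bounded overlap. Those with $|\Im\lambda|\le\rho(\Re\lambda)$ lie in a region $|y|\lesssim\rho(x)$, on which $dm/\rho$ is a Carleson measure. Each of the others lies in $D(\lambda,|\Im\lambda|/2)$ and carries mass $\lesssim|\Im\lambda|$. This proves the first claim, and \eqref{Csum} follows by summing over dyadic annuli about $z$.

(b) By Lemma \ref{local} and Cauchy's estimate, for $w\in\frac12B_z$,
\begin{equation}\label{cauchy}
\Big|\frac{f}{E_z}(w)-\frac f{E_z}(z)\Big|\lesssim\frac{|w-z|}{\rho(z)}\Big(\frac1{\rho(z)^2}\int_{B_z}|f|^2e^{-2\Phi}dm\Big)^{1/2}\lesssim\frac{|w-z|}{\rho(z)}\kappa(z)^{1/2}\|f\|.
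\end{equation}
Taking $f=K_z$ gives $|\langle\widetilde K_z,\widetilde K_w\rangle|\gtrsim1$ for $|w-z|\le c\rho(z)$. So a Bessel sequence splits into finitely many separated ones. For $z,\lambda\in\C_+$,
\[
|\langle\widetilde K_z,\widetilde K_\lambda\rangle|^2=\frac{|1-\overline{\Theta(z)}\Theta(\lambda)|^2}{(1-|\Theta(z)|^2)(1-|\Theta(\lambda)|^2)}\cdot\frac{4\Im z\Im\lambda}{|\lambda-\bar z|^2},
\]
and the first factor is at least $1$. Summing over $\lambda$ with $z=x+iR$ gives the Carleson condition in $\C_+$, and $\C_-$ is symmetric. The converse follows from (a) and the sub-mean value property of $|f/E_\lambda|^2$.

(c) There are $f_\lambda$ of bounded norm with $\langle f_\lambda,\widetilde K_{\lambda'}\rangle=\delta_{\lambda\lambda'}$. So \eqref{cauchy} gives separation. Dividing $f_\lambda$ by the Blaschke product of the other points in the half-plane of $\lambda$ preserves its norm. Hence that product is bounded below at $\lambda$, and this implies the Carleson condition \cite[Ch.~VII]{Gar}.

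(d) Take a maximal subset for which the discs $D(\lambda,\eta\rho(\lambda))$ are disjoint. Every $\lambda\in\Lambda$ is within $C\eta\rho(\lambda)$ of a chosen point, and each chosen point is used boundedly often. By (a) and the first inequality in \eqref{cauchy}, moving the points to the chosen ones costs at most $C\eta^2\|f\|^2$ in the lower frame inequality. Take $\eta$ small.
\end{proof}

\subsection{Test functions}

In the rest of this section, and in Section \ref{mult}, we only use that $\rho$ is positive and $\frac1{10}$-Lipschitz. On each cell $\rho\simeq|I_n|$, and always $\rho(x)+|x-t|\simeq\rho(t)+|x-t|$. Hence
\begin{equation}\label{star}
\sum_n|I_n|\sup_{t\in I_n}\frac s{(s+|x-t|)^2}\lesssim1\qquad\text{if }s\gtrsim\rho(x).
\end{equation}

Let $\W$ be the space of real, compactly supported, absolutely continuous functions $g$ with $g'\in L^{3/2}$. Let $\W_+$ be its non-negative cone. The function $\tau_g=\tilde g'/\pi$ is in $L^{3/2}$, is $O(t^{-2})$ at infinity, and has mean zero. The harmonic extension of $g$ is
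\begin{equation}\label{pot}
g(z)=\int g\,d\omega_z=\int\log\frac1{|z-t|}\,\tau_g(t)\,dt.
\end{equation}
We set
\[
\|g\|_*=\sum_n|I_n|^{1/3}\|\tau_g\|_{L^{3/2}(I_n)},\qquad N(g)=\int|g|\,d\nu+\|g\|_* .
\]
Then $\|\tau_g\|_1\le\|g\|_*<\infty$. Call $g$ a \emph{bump} if it is supported in some $I(x,s)$ with $s\gtrsim\rho(x)$, and $|g'|\lesssim1/s$. In that case $\|\tau_g\|_{3/2}\lesssim s^{-1/3}$, and $|\tau_g(t)|\lesssim s/(t-x)^2$ off $I(x,2s)$. So $\|g\|_*\lesssim1$ by H\"older's inequality and \eqref{star}.

Let $\beta_{\lambda,r}$ be the average of $\omega_w$ over $w\in D(\lambda,r)$. Put
\[
\ell_{\lambda,r}(z)=\log\frac r{|z-\lambda|}-\frac12\Big(1-\frac{|z-\lambda|^2}{r^2}\Big)\quad\text{in }D(\lambda,r),
\]
and $\ell_{\lambda,r}=0$ elsewhere. This non-negative function is the logarithmic potential of $\delta_\lambda$ minus that of normalised area on the disc. Therefore, on $\R$,
\begin{equation}\label{beta}
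\begin{gathered}
\beta_{\lambda,r}(t)\lesssim\frac{r+|\Im\lambda|}{(r+|t-\lambda|)^2},\qquad
\tilde\ell_{\lambda,r}'=\pi(\omega_\lambda-\beta_{\lambda,r}),\\
g(\lambda)-\int g\beta_{\lambda,r}=\int\ell_{\lambda,r}\tau_g .
\end{gathered}
\end{equation}

We shall often split $g$ locally. Given $x\in\R$ and $r>0$, write $g=h+e$, where
\[
e(z)=\int_{I(x,4r)}\log\frac r{|z-t|}\,\tau_g(t)\,dt,\qquad \alpha=r^{1/3}\|\tau_g\|_{L^{3/2}(I(x,4r))}.
\]
Then $h$ is harmonic in $D(x,4r)$. For $z,w$ in this disc, H\"older's inequality and the M.~Riesz theorem give
\begin{equation}\label{e}
|e(z)|+r^{1/3}\|e'\|_{L^{3/2}(\R)}\lesssim\alpha,\qquad|e(z)-e(w)|\lesssim\alpha\,(|z-w|/r)^{1/3}.
\end{equation}
Since $\beta_{x,3r}\lesssim\omega_{x+ir}$, the mean value property of $h$ gives, on $D(x,2r)$,
\begin{equation}\label{h}
r|\nabla h|+r^2|\nabla^2h|\lesssim\int|g|\,d\omega_{x+ir}+\alpha,\qquad g^-(x)\lesssim\int g^-d\omega_{x+ir}+\alpha.
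\end{equation}
If $g\ge0$, Harnack's inequality for $h+C\alpha$ gives, on the same disc,
\begin{equation}\label{harn}
r|\nabla h|\lesssim g(x)+\alpha .
\end{equation}

\begin{lemma}\label{test}
For $g\in\W$, the following hold.
\begin{itemize}
\item[(a)] $\Var g\le\sum_n|I_n|^{1/3}\|g'\|_{L^{3/2}(I_n)}\lesssim N(g)$, and $\int_{I_n}|g'|\lesssim\|g\|_*$ for each $n$.
\item[(b)] $\sum_n\sup_{x\in I_n}|g(x+i\delta\rho(x))-g(x)|\lesssim\delta^{1/3}N(g)$ for $0\le\delta\le1$.
\item[(c)] $\sum_n\sup_{I_n}g^-\lesssim\int g^-d\nu+\|g\|_*$.
\item[(d)] For $\eps>0$ there is a function $u$ with $|u|\le1$ and $|u'|\le C_\eps/\rho$ such that $\int ug'\ge\Var g-\eps N(g)-C\|g\|_*$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $r=\rho(x)$. The suprema of $\alpha$ over the cells have sum $\lesssim\|g\|_*$. By \eqref{star}, for $p\ge0$ the suprema of $\int p\,d\omega_{x+ir}$ have sum $\lesssim\int p\,d\nu$. So (a), (b) and (c) follow from \eqref{e}, \eqref{h} and the trivial bound $|h'|\le\|\tau_g\|_1/r$ on $I(x,r)$.

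For (d), split $g$ at $x_n$ and divide $I_n$ into $M$ equal intervals. On each of these, let $u$ be a trapezoid which vanishes at the ends and, outside a fraction $1/M$ of the interval, equals the sign of $h'$ at the midpoint. Then
\[
\int_{I_n}(|g'|-ug')\lesssim M^{-1}\sup_{I_n}(r|h'|+r^2|h''|)+\alpha .
\]
Sum over $n$ and take $M$ large.
\end{proof}

We call a real, locally Lipschitz function $\psi$ \emph{admissible} if $|\psi'|\lesssim1/\rho$.

\begin{lemma}\label{conj}
If $\psi$ is admissible and $|\int g\,d\psi|\lesssim\|g\|_*$ on $\W$, then $\psi=\tilde v+\mathrm{const}$ with $v\in L^\infty$.
\end{lemma}

\begin{proof}
For $g\in C_c^\infty$, put $g_R=g-\int_{-R}^R\ell_{t,\rho(t)}\tau_g(t)\,dt$. By \eqref{beta}, $g_R\in\W$ and
\[
\tau_{g_R}=\tau_g1_{\{|t|>R\}}+\int_{-R}^R\beta_{t,\rho(t)}\tau_g(t)\,dt.
\]
By \eqref{star}, $\limsup_{R\to\infty}\|g_R\|_*\lesssim\|\tau_g\|_1$. Also $\int|g-g_R|\,d\nu\lesssim\|\tau_g\|_1$. Thus $|\int g\,d\psi|\lesssim\|\tilde g'\|_1$. The Hahn-Banach theorem gives $v\in L^\infty$ with $\int g\,d\psi=\int v\tilde g'=-\int\tilde vg'$.
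\end{proof}

\subsection{Green functions}

The identity in the next lemma is a form of the classical relation between harmonic measure and the sum of the critical values of a Green function; compare \cite{Wid}.

\begin{lemma}\label{green}
Let $G\in\G$ have pole $z$, and let $\omega_\Omega$ be the harmonic measure of $\Omega$ at $z$. Then $G\in\W_+$, $\tau_G=\omega_z-\omega_\Omega$, $\|G\|_*\lesssim1$, and
\[
\int\log\frac{d\omega_\Omega}{d\omega_z}\,d\omega_\Omega=\frac12\Var G.
\]
\end{lemma}

\begin{proof}
The formula for $\tau_G$ is the usual representation of a Green function. Near an endpoint of $F$, the gradient of $G$ grows at most like the inverse square root of the distance, so $G\in\W_+$. In $\C_+$, put
\[
\Psi(\zeta)=1+i\,(G+i\tilde G)'(\zeta)\,\frac{(\zeta-z)(\zeta-\bar z)}{\Im z}.
\]
This function is bounded near infinity, $\Psi(z)=1$, and $\Psi\omega_z=\omega_\Omega+iG'/\pi$ on $\R$. Hence $\Re\Psi>0$ in $\C_+$, $\Psi\ge0$ on $F$, and $\Psi$ is imaginary on $\R\setminus F$. There $i\Psi$ is increasing, which explains the single humps. Taking real parts in $\int\Psi\log\Psi\,d\omega_z=0$ gives
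\[
\int_F\Psi\log\Psi\,d\omega_z=\frac\pi2\int|\Im\Psi|\,d\omega_z=\frac12\Var G .
\]

On a cell $[a,a']\subset F$ we have
\[
|(\log\Psi)'(x)|=\frac1\pi\Big|\int_{\R\setminus F}\frac{\arg\Psi(t)}{(t-x)^2}\,dt\Big|\le\frac1{2(x-a)}+\frac1{2(a'-x)} .
\]
So $\Psi$ is comparable to a constant on the middle half of the cell, and has at most inverse square root growth towards the ends. Its $L^{3/2}$ mean over the cell is therefore controlled by its $L^1$ mean. Since $\omega_z$ is comparable to a constant on each cell, $\|G\|_*\lesssim\omega_z(\R)+\omega_\Omega(F)=2$.
\end{proof}

We next show that testing on $\G$ is enough. This is a quantitative case of the duality between Jensen measures and subharmonic minorants \cite{CR}.

\begin{lemma}\label{enough}
Suppose that $|\sigma|\le A/\rho$ and $\int G\sigma\ge-A$ for all $G\in\G$. Then $\int g\sigma\ge-C_A\|g\|_*$ for all $g\in\W_+$.
\end{lemma}

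\begin{proof}
Let $J$ be an interval made of cells, with the support of $g$ in its interior. Let $G_J$ be the Green function of $\C\setminus\overline{\R\setminus J}$. Fix a continuous $\chi:\R\to[0,1]$ which is $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. By Schauder's theorem in $C(J)$, there is a continuous solution of
\[
V(z)=\int_JG_J(z,t)\,p(t)\,dt,\qquad p=A\chi(V)/\rho-\sigma.
\]
Where $V<0$ we have $p\ge0$, so $V\ge0$ by the minimum principle. We claim that $V\le C_A$, independently of $J$.

Call $I_n\subset J$ an \emph{end cell} if $I(x_n,4\rho(x_n))\not\subset J$. There are boundedly many. On any other cell of $J$ on which $V<1$ somewhere, we have $V\le C_A$. This follows from Harnack's inequality after subtracting the local potential of $p$, as in \eqref{harn}.

Let $F$ be the union of these cells and of the cells outside $J$. Let $G\in\G$ belong to $F$ and to a pole $z_n$. On $\R\setminus F$ we have $p=-\sigma$, except on the end cells. There $G\lesssim1$ by Lemmas \ref{test}(a) and \ref{green}, since $G$ vanishes a bounded number of cells away. Thus
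\[
V(z_n)=\int V\,d\omega_\Omega+\int Gp\le C_A-\int G\sigma\le C_A .
\]
Finally, $-\Delta V\le4\pi A\nu$ in the whole plane. So $V(x)\le\int V\beta_{x,\rho(x)}+C_A\lesssim V(z_n)+C_A$ for $x\in I_n$, and the claim follows.

Since $p+\sigma\ge0$, we conclude that $\int g\sigma\ge-\int gp=-\int V\tau_g\ge-C_A\|g\|_*$.
\end{proof}

We say that an admissible $\psi$ has property $(P_b)$ if, for some $\eps>0$ and $C$,
\begin{equation}\tag{$P_b$}
\int g\,d\psi\ge b\Var g+\eps\int g\,d\nu-C\|g\|_*,\qquad g\in\W_+.
\end{equation}
By Lemma \ref{test}(a), $(P_b)$ implies $(P_{b'})$ for some $b'>b$.

\begin{lemma}\label{Pb}
Let $\psi$ be admissible, $b\ge0$ and $\eps>0$. If $\int G\,d\psi\ge b\Var G+\eps\int G\,d\nu-C$ for all $G\in\G$, then $\psi$ has property $(P_b)$.
\end{lemma}

\begin{proof}
Given $g\in\W_+$, Lemma \ref{test}(d) provides $u$ with $|u|\le b$, $|u'|\le C/\rho$ and
\[
\int ug'\ge b\Var g-\frac\eps2\int g\,d\nu-C\|g\|_*.
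\]
The constants do not depend on $g$. Since $\int Gu'\ge-b\Var G$, Lemma \ref{enough} applies to $\sigma=\psi'+u'-\eps/\rho$. It gives $\int g\,d\psi\ge\int ug'+\eps\int g\,d\nu-C\|g\|_*$.
\end{proof}

\section{Basic constructions: Symbol and multiplier}\label{constr}

Let $\T_\psi$ be the Toeplitz operator on $H^2_+$ with symbol $e^{2\pi i\psi}$, so that $\T_\psi^*=\T_{-\psi}$. Let $\mathcal H$ be the convex set of real functions $u+\tilde v+c$ with $\|u\|_\infty<1/4$, $v\in L^\infty$ and $c\in\R$. We use the following theorems of Devinatz and Widom; see \cite{Nik}.
\begin{itemize}
\item $\T_\psi$ is bounded below if and only if $\dist(e^{2\pi i\psi},H^\infty)<1$.
\item $\T_\psi$ is invertible if and only if $\psi$ differs from an element of $\mathcal H$ by an integer-valued function.
\end{itemize}
Adding $\tilde v+c$ to $\psi$ multiplies $\T_\psi$ on both sides by invertible operators.

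\subsection{The symbol}

Let $\Lambda$ be a Carleson sequence. Put $D_\lambda=D(\lambda,r_\lambda)$ with $r_\lambda=\eta\rho(\lambda)$, where $\eta$ is so small that the discs $3D_\lambda\subset B_\lambda$ are disjoint. Define $\psi_\Lambda$ by
\[
\psi_\Lambda'=\sum_\Lambda\beta_{\lambda,r_\lambda}-\phi'/\pi .
\]
By \eqref{Csum}, \eqref{beta} and H\"older's inequality, $\psi_\Lambda$ is admissible and
\begin{equation}\label{count}
\Big|\sum_\Lambda g(\lambda)-\frac1\pi\int g\,d\mu-\int g\,d\psi_\Lambda\Big|\lesssim\|g\|_*,\qquad g\in\W.
\end{equation}
Let $\mathcal Rf=\big(\rho(\lambda)^{1/2}f(\lambda)/E_\lambda(\lambda)\big)_{\lambda\in\Lambda}$.

\begin{lemma}\label{toep}
The operator $\mathcal R:H(E)\to\ell^2$ is bounded. It is bounded below, or onto, if and only if $\T_{\psi_\Lambda}$ has the same property.
\end{lemma}

\begin{proof}
Let $\ell=\sum\ell_{\lambda,r_\lambda}$. Let $P_\pm\in H^\infty(\C_\pm)$ be the outer function of modulus $e^{-\ell}$ on $\R$, times the Blaschke product of $\Lambda\cap\C_\pm$. In $\C_\pm$, the function $-\log|P_\pm|-\ell$ is the Green potential of the sum of the normalised area measures of the discs $D_\lambda$. It is bounded, by \eqref{Csum}, so
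\[
|P_\pm|\simeq e^{-\ell}\quad\text{in }\C_\pm.
\]
Write $E_+=E$, $E_-=E^*$ and $U=E_+P_+/(E_-P_-)$ on $\R$. By \eqref{beta}, the outer factors contribute $2\pi\sum(\beta_{\lambda,r_\lambda}-\omega_\lambda)$ to the derivative of $\arg U$. The Blaschke products cancel the terms $\omega_\lambda$ with $\lambda\notin\R$, and real points only give jumps of $2\pi$. Hence $U$ is a constant multiple of $e^{2\pi i\psi_\Lambda}$.

Let $\mathcal X$ be the Hilbert space of functions $f$, analytic off $\R$, whose restrictions $f_\pm$ to $\C_\pm$ satisfy
\[
f_\pm/E_\pm\in H^2_\pm,\qquad\mathcal Jf:=\frac{f_+-f_-}{E_-P_-}\in L^2(\R).
\]
Its norm is formed from these three norms. The kernel of $\mathcal J$ is $H(E)$. Also $\mathcal J$ maps onto $L^2$: for $p\in L^2$, take $E_-$ times the Cauchy integral of $P_-p$.

\emph{Step 1: $\mathcal R$ is bounded on $\mathcal X$, and its kernel consists of the functions $f_\pm=E_\pm P_\pm k_\pm$ with $k_\pm\in H^2_\pm$.}
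If $D_\lambda$ misses $\R$, we use the sub-mean value property. Otherwise $|E|\simeq|E^*|$ on $3D_\lambda$, and $|P_-(t)|\lesssim|t-\lambda|/r_\lambda$ on $3D_\lambda\cap\R$. Let $C_\lambda$ be the Cauchy integral of $1_{3D_\lambda}P_-\mathcal Jf/(t-\lambda)$. Its $H^2_\pm$ norms are $\lesssim r_\lambda^{-1}\|\mathcal Jf\|_{L^2(3D_\lambda\cap\R)}$. The function $F_\lambda=f/E^*-(z-\lambda)C_\lambda$ has no jump, so it is analytic in $3D_\lambda$, and
\[
r_\lambda\sup_{2D_\lambda}|F_\lambda|^2\lesssim Q_\lambda:=\frac1{r_\lambda}\int_{3D_\lambda}|f|^2e^{-2\Phi}dm+\int_{3D_\lambda\cap\R}|\mathcal Jf|^2 .
\]
We have $f(\lambda)=E^*(\lambda)F_\lambda(\lambda)$, where for real $\lambda$ the value $f(\lambda)$ is the vertical limit. By Lemma \ref{carl}(a), $\sum Q_\lambda\lesssim\|f\|^2_{\mathcal X}$, so $\mathcal R$ is bounded.

If $f(\lambda)=0$, then $f/((z-\lambda)E^*)=C_\lambda+F_\lambda/(z-\lambda)$. This gives $\int_{D_\lambda\cap\R}|f_\pm/E|^2e^{2\ell}\lesssim Q_\lambda$. So if $\mathcal Rf=0$, the Smirnov class functions $f_\pm/(E_\pm P_\pm)$ have boundary values in $L^2$, and belong to $H^2_\pm$. The converse follows from $|P_\pm|\simeq e^{-\ell}$.

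\emph{Step 2: $\mathcal R$ maps $\mathcal X$ onto $\ell^2$.}
Take cut-offs $\chi_\lambda$, equal to $1$ on $D_\lambda$ and supported in $2D_\lambda$, with gradient $\lesssim1/r_\lambda$. For finitely supported $c$, let $F=\sum c_\lambda\rho(\lambda)^{-1/2}\chi_\lambda E_\lambda$ and
\[
b_\pm(z)=\frac1\pi\int_{\C_\pm}\frac{\bar\partial F(w)}{E_\pm(w)P_\pm(w)}\frac{dm(w)}{z-w}.
\]
The density here is $\lesssim\sum|c_\lambda|r_\lambda^{-3/2}1_{2D_\lambda}$. Pairing $b_\pm$ with $L^2(\R)$ and using Lemma \ref{carl}(a), we get $\|b_\pm\|_{L^2(\R)}\lesssim\|c\|$. Now $f_\pm=F-E_\pm P_\pm b_\pm$ is analytic in $\C_\pm$, and $f_\pm/E_\pm$ is bounded and $O(1/z)$. Moreover $\mathcal Jf=b_--Ub_+$ and $\mathcal Rf=c$. Thus $\|f\|_{\mathcal X}\lesssim\|c\|$, and we pass to the limit.

\emph{Step 3.} Both $\mathcal R$ and $\mathcal J$ are bounded surjections. So $\mathcal R|_{\ker\mathcal J}$ is bounded below if and only if the two kernels form a positive angle. It is onto if and only if their sum is $\mathcal X$. Both conditions are symmetric in $\mathcal R$ and $\mathcal J$. By Step 1, $\mathcal J|_{\ker\mathcal R}$ is equivalent to the map $(k_+,k_-)\mapsto Uk_+-k_-$. This map is triangular, with the Toeplitz operator of $U$ and minus the identity on the diagonal.
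\end{proof}

\subsection{Multiplier construction}\label{mult}

Rounding an increasing function to a step function costs a sawtooth of height $1/2$. The next theorem lets the boundary term in $(P_b)$ pay for a part $b$ of this error. Since the sawtooth depends on the function being rounded, we need a fixed point.

\begin{theorem}\label{multiplier}
Let $\psi$ have property $(P_b)$, where $0\le b\le1/2$. For every sufficiently small $\delta\ge0$, there are a separated real sequence $(a_j)$ and an admissible $u$ with $|u|\le\frac12-b$ such that, with $w_j=a_j+i\delta\rho(a_j)$,
\[
\Big|\int g\,d(\psi-u)-\sum_jg(w_j)\Big|\lesssim\|g\|_*,\qquad g\in\W.
\]
\end{theorem}

\begin{proof}
Write the constant of $(P_b)$ as $2\eps$. We shall choose $M\ge\eps$ first, and then $\delta_0>0$; let $0\le\delta\le\delta_0$. The set
\[
\mathcal K=\{\theta:\ \theta(0)=0,\ \eps/\rho\le\theta'\le M/\rho\}
\]
is convex, and compact for locally uniform convergence. Let $s(y)=y-\lfloor y\rfloor-\frac12$. Let $s_0$ be a Lipschitz function of period $1$, with $|s_0|\le\frac12$, which agrees with $s$ except within $\delta_0$ of the integers. For $\theta\in\mathcal K$, put $a_j=\theta^{-1}(j)$, $u_\theta=(1-2b)\,s_0\circ\theta$ and
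\[
L_\theta(g)=\int g\,d(\psi-u_\theta+\theta)-\sum_jg(w_j).
\]
Each cell contains at most $M+1$ of the points $a_j$, and $g(w_j)=O(\rho(a_j)/a_j^2)$. So the series converges uniformly on $\mathcal K$, and $L_\theta(g)$ is continuous in $\theta$.

Since $d\theta-\sum\delta_{a_j}=d(s\circ\theta)$, integration by parts gives
\[
L_\theta(g)-\int g\,d\psi=-2b\int g'\,(s\circ\theta)-(1-2b)\int g'\,\big((s-s_0)\circ\theta\big)+\sum_j\big(g(a_j)-g(w_j)\big).
\]
The first term is at most $b\Var g$ in modulus. The function $(s-s_0)\circ\theta$ is supported on a fraction at most $C_M\delta_0$ of each cell. So by Lemma \ref{test}(a) and (b), the other two terms are at most $C_M\delta_0^{1/3}N(g)$. Whatever $M$ is, we choose $\delta_0$ to make this at most $\eps N(g)$. Then
\[
L_\theta(g)\ge\eps\int g\,d\nu-C_1\|g\|_*\quad(g\in\W_+),\qquad|L_\theta(g)|\le C_1N(g)\quad(g\in\W),
\]
with $C_1$ independent of $M$ and $\theta$.

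Let $g\in\W$. Take bumps $\eta_n\ge1_{I_n}$ with $N(\eta_n)\lesssim1$, and put $p=\sum(\sup_{I_n}g^-)\eta_n$. Then $g+p\ge g^+$, and $N(p)\lesssim\int g^-d\nu+\|g\|_*$ by Lemma \ref{test}(c). Hence
\[
L_\theta(g)=L_\theta(g+p)-L_\theta(p)\ge\eps\int g^+d\nu-C_2\int g^-d\nu-C_2\|g\|_*,
\]
with $C_2$ also independent of $M$ and $\theta$. We now fix $M=\max(C_2,\eps)$. The last inequality then implies
\[
\min_{\theta_1\in\mathcal K}\Big(\int g\,d\theta_1-L_\theta(g)-M\|g\|_*\Big)\le0\qquad\text{for every }g\in\W.
\]
The bracket is affine and continuous in $\theta_1$, and concave in $g$. By the minimax theorem \cite{Fan}, a single $\theta_1$ serves for all $g$. Thus
\[
\mathcal F(\theta)=\Big\{\theta_1\in\mathcal K:\ \Big|L_\theta(g)-\int g\,d\theta_1\Big|\le M\|g\|_*\ \text{ for all }g\in\W\Big\}
\]
is non-empty. It is convex, and $\mathcal F$ has a closed graph. The Kakutani-Fan-Glicksberg theorem \cite{Fan} yields $\theta\in\mathcal F(\theta)$. This is the assertion, with $u=u_\theta$.
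\end{proof}

\section{Proofs of main results}\label{main}

\subsection{Necessary conditions for sampling and interpolation}

The statements about Carleson sequences were proved in Lemma \ref{carl}. For regular sequences, the density conditions follow from \eqref{count}, Lemma \ref{toep} and the next lemma, applied to $\psi_{\Lambda'}$ or to $-\psi_\Lambda$.

\begin{lemma}\label{nec}
If $\psi$ is admissible and $\T_\psi$ is bounded below, then $\int G\,d\psi\ge-\frac14\Var G-C$ for all $G\in\G$.
\end{lemma}

\begin{proof}
Take $h\in H^\infty$ with $\|e^{2\pi i\psi}-h\|_\infty<1$. Since $\psi$ is continuous, there is $q<1$ such that $|h(x+iy)e^{-2\pi i\psi(x)}-1|\le q$ in some region $0<y<\epsilon(x)$, with $\epsilon$ positive and continuous. The inner factor of $h$ is bounded away from zero there. It therefore continues across $\R$, where it equals $e^{2\pi i\vartheta}$ with $\vartheta$ non-decreasing. The outer factor is $e^{2\pi(v+i\tilde v)}$, with $v$ bounded.

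In this connected region, a continuous branch of $\arg h(x+iy)-2\pi\psi(x)$ stays within $\arcsin q$ of a fixed constant. Letting $y\to0$, we get $\psi=\vartheta+u+\tilde v+c$ with $\|u\|_\infty<1/4$. Hence $\int G\,d\psi\ge-\frac14\Var G-\pi\|v\|_\infty\|\tau_G\|_1$.
\end{proof}

Without regularity, we compare $\Lambda$ with an orthogonal basis of kernels by means of a finite dimensional lemma.

\begin{lemma}\label{matrix}
Let $X,Y\subset\C$ be finite disjoint sequences. Suppose that the matrix $M=\big(\frac{\beta_s\gamma_t}{s-t}\big)_{s\in Y,\,t\in X}$ satisfies $\|c\|\le\|Mc\|\le L\|c\|$. Let $z\in\C_+$ satisfy $\dist(z,X\cup Y)\ge\eta\Im z$. Then there is a rational function $W$, vanishing on $X$ and with at most simple poles on $Y$ and no others, such that $W(z)=1$ and
\[
\int|W|^pd\omega_z\le C(L,\eta,p),\qquad0<p<1.
\]
\end{lemma}

\begin{proof}
Use the variable $w=\Im z/(\zeta-z)$. It sends $z$ to infinity, and $\omega_z$ to normalised length on a circle of diameter $1$. The matrix keeps its form, with new $\beta$ and $\gamma$, and now $|s|,|t|\le1/\eta$. Since
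\[
\beta\gamma^T=\operatorname{diag}(s)M-M\operatorname{diag}(t),
\]
we have $\|\beta\|\|\gamma\|\le2L/\eta$. Solve $M^Td=-\gamma$ with $\|d\|\le\|\gamma\|$, and put
\[
W(w)=1+\sum_s\frac{d_s\beta_s}{s-w}.
\]
Then $\gamma_tW(t)=0$, and $\gamma_t\neq0$. Also $\sum|d_s\beta_s|\le2L/\eta$. The $L^p$ bound is Kolmogorov's inequality, applied separately to the poles on each side of the circle.
\end{proof}

Let $\Lambda$ be sampling or interpolating, and put $T_a=\{t\in\R:\phi(t)\equiv a\bmod\pi\}$. For all but countably many $a\in[0,\pi)$, this set misses $\Lambda$ and its kernels form an orthogonal basis \cite[Theorem 22]{dB}. For $t\in T_a$, the kernel $K_t(z)$ is a multiple of $(e^{ia}E(z)-e^{-ia}E^*(z))/(z-t)$. So the matrix $(\langle\widetilde K_t,\widetilde K_\lambda\rangle)$ has the form in Lemma \ref{matrix}.

Put $(X,Y)=(T_a,\Lambda)$ in the sampling case, and $(X,Y)=(\Lambda,T_a)$ in the interpolation case. The matrix is bounded and bounded below from $\ell^2(X)$ to $\ell^2(Y)$, uniformly in $a$. For each finite $X'\subset X$, there is a finite $Y'\subset Y$ for which the submatrix keeps half of the lower bound.

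Let $G\in\G$ have pole $z_n$. Only boundedly many points of $\Lambda$ lie in $D(z_n,\frac34\Im z_n)$. So we can choose $z\in D(z_n,\frac12\Im z_n)$ with $\dist(z,X\cup Y)\ge\eta\Im z$, where $\eta$ depends only on $\Lambda$. Take $W$ from Lemma \ref{matrix}. By Jensen's formula and the Carleson condition,
\[
\int\log|W|\,d\omega_z\ge-\sum_{s\in Y'\cap\C_+}\log\Big|\frac{s-\bar z}{s-z}\Big|\ge-C.
\]
Together with the $L^p$ bound, this shows that $\int|\log|W||\,d\omega_z\le C$. Both bounds persist for $\omega_{z_n}\simeq\omega_z$. By \eqref{pot}, Lemma \ref{green} and Jensen's inequality,
\begin{align*}
\sum_{X'}G-\sum_{Y'}G&\le\int\log|W|\,d\omega_\Omega-\int\log|W|\,d\omega_{z_n}\\
&\le\frac1p\Big(\log\int|W|^pd\omega_{z_n}+\int\log\frac{d\omega_\Omega}{d\omega_{z_n}}\,d\omega_\Omega\Big)+C\le\frac1{2p}\Var G+C_p .
\end{align*}
Let $X'$ exhaust $X$, and average over $a$, using $\int_0^\pi\sum_{T_a}G\,da=\int G\,d\mu$. Since $\Var G\lesssim\int G\,d\nu+1$, letting $p\to1$ gives $d^-_{-1/2}(\Lambda)\ge0$ or $d^+_{-1/2}(\Lambda)\le0$, respectively. This completes the proof of part (a) of Theorems \ref{samp} and \ref{interp}. \qed

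\subsection{Sufficiency for sampling and interpolation}

\begin{lemma}\label{suff}
If $\psi$ has property $(P_{1/4})$, then $\T_\psi$ is bounded below.
\end{lemma}

\begin{proof}
Property $(P_b)$ holds for some $b\in(\frac14,\frac12)$. Apply Theorem \ref{multiplier} with $\delta>0$. By \eqref{star}, the points $w_j$ are the zeroes of a Blaschke product $e^{2\pi i\vartheta}$, and $\vartheta'=\sum\omega_{w_j}$ is $\lesssim1/\rho$. Since $\sum g(w_j)=\int g\,d\vartheta$, Lemma \ref{conj} gives $\psi-\vartheta=u+\tilde v+c\in\mathcal H$. So $\T_\psi=\T_{\psi-\vartheta}\T_\vartheta$ is an invertible operator times an isometry.
\end{proof}

Suppose that $d^-_{1/4}(\Lambda')>0$. By \eqref{count}, $\psi_{\Lambda'}$ satisfies the hypothesis of Lemma \ref{Pb} with $b=1/4$ whenever $\int G\,d\nu$ is large. For the remaining $G$, all terms in that hypothesis are bounded. So Lemmas \ref{Pb}, \ref{suff} and \ref{toep} show that $\mathcal R$ is bounded below. As $\rho\lesssim1/\kappa$, the lower frame inequality follows. This proves Theorem \ref{samp}(b).

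If $d^+_{1/4}(\Lambda)<0$, the same argument applies to $-\psi_\Lambda$ and shows that $\mathcal R$ is onto. Interpolating the unit vectors of $\ell^2$ by functions of bounded norm, we see that $\kappa\gtrsim1/\rho$ on $\Lambda$. So $\mathcal R$ is equivalent to the analysis operator of $\{\widetilde K_\lambda\}$, and Theorem \ref{interp}(b) follows. \qed

\subsection{When the boundary term is negligible}

\begin{proof}[Proof of Theorem \ref{flat}]
We may assume that $c\le1$. By Lemma \ref{green}, the first claim follows if we show that, for every $A\ge1$,
\begin{equation}\label{small}
\Var g\le\frac CA\int g\,d\nu+C_A\|g\|_*,\qquad g\in\W_+.
\end{equation}
Let $M\ge1$ exceed the supremum in \eqref{W} for $10A$. Define $r_0$ by $\nu(I(x,10r_0(x)))=M$, and put $r(x)=\min\{r_0(x),c(1+|x|)/20\}$. Then $r$ is $\frac1{10}$-Lipschitz, $r\gtrsim\rho$, and $\nu(I(x,4r(x)))\le M$. Split $g=h_x+e_x$ at each $x$, with radius $r(x)$. By \eqref{e},
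\[
\Var g\lesssim\int\Big(\sup_{I(x,r(x))}|h_x'|+\frac{\alpha(x)}{r(x)}\Big)dx,\qquad\int\frac{\alpha(x)}{r(x)}\,dx\le C_A\|g\|_* .
\]
The points $|x|<1$ contribute $\lesssim\|g\|_*$. By \eqref{harn}, the points with $r\ge A\rho$ contribute no more than the right side of \eqref{small}.

At all other points, $c|x|/20\le r(x)\le|x|/10$. Let $\gamma(s)$ be the mean of $g$ on the circle $|z|=e^s$. By \eqref{pot}, $\gamma'(s)=-\int_{|t|<e^s}\tau_g$. Since $h_x'(y)=\int_{|t-x|>4r}\tau_g(t)(t-y)^{-1}dt$, we have
\[
\sup_{I(x,r(x))}|h_x'|\lesssim\frac{|\gamma'(\log|x|)|}{|x|}+\int\min\Big\{\frac{|t|}{x^2},\frac1{|t|}\Big\}|\tau_g(t)|\,dt .
\]
The last term has integral $4\|\tau_g\|_1$ in $x$. Also $\int|\gamma''|\le\|\tau_g\|_1$. Working on intervals of length $A$, we get
\[
\int_0^\infty|\gamma'|\lesssim\frac1A\int_0^\infty\gamma+A\|\tau_g\|_1 .
\]
Finally, for $x>0$,
\[
g(x)-\gamma(\log x)=\int\log\frac{\max(x,|t|)}{|x-t|}\,\tau_g(t)\,dt,
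\]
and this has norm $\lesssim\|\tau_g\|_1$ in $L^1(dx/x)$. As $\rho(x)\lesssim x$ for $x\ge1$, we obtain $\int_0^\infty\gamma\lesssim N(g)$. This proves \eqref{small}.

Now let $\mu$ be doubling. Then so is $\nu\simeq\mu$, and \eqref{W} holds. It suffices to show that $D_\phi^+$ and $D_\phi^-$ are the upper and lower limits of $\sum G(\lambda)/\int G\,d\mu$. We treat the upper limit; for the lower one, reverse the inequalities.

If $t>D_\phi^+$, then $\omega_\Lambda(I)\le t\mu(I)+C$ for all intervals. Apply this to the components of $\{G>s\}$ and integrate in $s$. We get $\sum G(\lambda)\le t\int G\,d\mu+C\Var G$, and the last term is negligible by \eqref{small}.

Conversely, let $t$ exceed the upper limit. Then \eqref{count} and Lemma \ref{enough} give $\sum g(\lambda)\le t\int g\,d\mu+C\|g\|_*$ on $\W_+$. For $\mu(I)\ge1$, take a trapezoid with $1_I\le g\le1_{(1+\eta)I}$. It is a bump, with constants depending on $\eta$, so $\omega_\Lambda(I)\le t\mu((1+\eta)I)+C_\eta$. For a doubling measure, $\mu((1\pm\eta)I)/\mu(I)\to1$ as $\eta\to0$, uniformly in $I$ \cite[Lemma 1]{MNO}. Hence $D_\phi^+\le t$.
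\end{proof}

\subsection{Sharpness of the constants}

Take integers $k\ge2$ and $q$, with $q$ much larger than $k$. Let $\mathcal C$ be the set of non-negative integers whose digits in base $q$ lie in $Y=\{0,\dots,k-1\}$. Put $\rho_0(x)=(1+\dist(x,\mathcal C))/10$. All scale functions below are comparable to $\rho_0$. So the corresponding measures $\nu$ and norms $\|\cdot\|_*$ are comparable, and property $(P_b)$ means the same for all of them.

A \emph{vertex} is a pair $v=(a,j)$ with $j\ge0$ and $a\in q^{j+1}\mathcal C$. It has the coordinate $\zeta_v=(z-a)/q^j$. If $j\ge1$, its children are the vertices $(a+lq^j,j-1)$ with $l\in Y$. Each bounded gap of $\mathcal C$ contains exactly one of the intervals $|\zeta_v-l-\frac12|<\frac14$, where $0\le l\le k-2$.

Let $u$ equal $\frac12$ near $-\infty$. Let it increase linearly by $1$ on each of these intervals, decrease linearly by $1$ on each $I(a,\frac18)$ with $a\in\mathcal C$, and be locally constant elsewhere. Then $u$ is admissible and $|u|\le\frac12$.

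Let $A(z)=z\prod_{a\in\mathcal C\setminus\{0\}}(1-z/a)$, and let $\Gamma$ be the zero set of $A'$. For $g\in\W_+$, put
\[
Z(g)=\sum_{a\in\mathcal C}g(a+i)+\|g\|_*.
\]

\begin{lemma}\label{tree}
Given $b'\in(0,\frac12)$, one can choose $k$, $q$ and $\eps>0$ so that
\[
\min\Big\{\int g\,du,\ \sum_\Gamma g\Big\}\ge b'\Var g+\eps\int g\,d\nu-CZ(g),\qquad g\in\W_+.
\]
\end{lemma}

\begin{proof}
Fix $k$ and $\eta>0$. Choose $\delta\le\frac18$ smaller than the distance from $Y$ to the zeroes of $\sum_Y(\zeta-l)^{-1}$. Put
\[
\Pi_v=\{|\zeta_v|\le2k,\ \dist(\zeta_v,Y)\ge\delta\},\qquad O_v=\{|\zeta_v|<q/2,\ \dist(\zeta_v,Y)>k/q\}.
\]
As $q\to\infty$, we have $q^jk^{-j}A'/A\to\sum_Y(\zeta_v-l)^{-1}$ on $\Pi_v$, uniformly in $v$. So for large $q$, the sets $\Pi_v$ are disjoint and each contains $k-1$ points of $\Gamma$.

On $O_v\cap\R$ we have $\rho_0\simeq q^j$, with constants depending on $q$, and these sets have bounded overlap. As in \eqref{e}, we can write $g=h_v+e_v$ in $O_v$, where $h_v\ge0$ is harmonic and
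\[
\sup_{O_v}|e_v|+\int_{O_v\cap\R}|e_v'|\le\alpha_v,\qquad\sum_v\alpha_v\le C_q\|g\|_* .
\]
Positive harmonic functions on $\C\setminus Y$ are constant. By Harnack's compactness theorem, if $q$ is large, there are numbers $M_v\ge0$ such that $|h_v-M_v|\le\eta M_v$ on $\Pi_v$ and $\int_{\Pi_v\cap\R}|h_v'|\le\eta M_v$. The sum $S=\sum M_v$ is finite, since $M_v\lesssim\alpha_v$ when $\Pi_v$ misses the support of $g$. We obtain
\[
\min\Big\{\int g\,du,\ \sum_\Gamma g\Big\}\ge(1-\eta)(k-1)S-C_qZ(g).
\]

The line is covered by the sets $\Pi_v$, the annuli $2k\le|\zeta_v|\le\delta q$, and the intervals $I(a,\delta)$ with $a\in\mathcal C$. By \eqref{e} and \eqref{h}, these intervals contribute at most $C_qZ(g)$ to $\Var g$ and to $\int g\,d\nu$.

Let $w$ be the parent of $v$. The annulus $\frac32k\le|\zeta_v|\le2\delta q$ lies in $O_v$, and its boundary circles lie in $\Pi_v$ and $\Pi_w$. So on this annulus, $h_v$ is the affine function of $\log|\zeta_v|$ with boundary values $M_v$ and $M_w$, plus a harmonic function bounded by $\eta(M_v+M_w)+\alpha_v+\alpha_w$. By its Laurent expansion, a harmonic function bounded by $1$ there has variation $O(1)$ along a radius of the smaller annulus. The variation of $g$ on the two real segments of the smaller annulus is therefore at most
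\[
(2+C\eta)(M_v+M_w)+C(\alpha_v+\alpha_w),
\]
where $C$ is absolute. Each vertex belongs to at most $k+1$ such pairs. Hence
\[
\Var g\le(2+C\eta)(k+1)S+C_qZ(g),\qquad\int g\,d\nu\le C_q(S+Z(g)).
\]
Choose $k$ large and $\eta$ small, so that $(1-\eta)(k-1)>b'(2+C\eta)(k+1)$.
\end{proof}

Let $e^{2\pi i\vartheta}$ be the Blaschke product with zeroes $\mathcal C+i$. Then $\vartheta$ is admissible and $\int g\,d\vartheta=\sum_{\mathcal C}g(a+i)$.

\begin{lemma}\label{fail}
There is $c\ge\frac12$ such that $\T_{cu+n\vartheta}$ is not bounded below for any integer $n\ge0$.
\end{lemma}

\begin{proof}
The closure of $\bigcup_jq^{-j}\mathcal C$ is a null set. Off this set, $u(q^jx)$ converges to a function $u_\infty(x)$ which is invariant under $x\mapsto qx$. Let
\[
c=\sup\{t:tu_\infty\in\mathcal H\}\ge\tfrac12.
\]
To see that $c<\infty$, test with $g=\log^+(R/\max(|x|,1))$. We have $\|\tau_g\|_1\le2$ and $\Var g=2\log R$, while
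\[
\int u_\infty g'=\int_1^R\Big(\frac12-u_\infty(x)\Big)\frac{dx}x\gtrsim\log R
\]
for large $R$. The set $\mathcal H$ is convex and stable under small bounded perturbations. So $tu_\infty\in\mathcal H$ for $0\le t<c$, but not for $t=c$.

Suppose that $\T_{cu_\infty}$ were invertible. Then $cu_\infty-p\in\mathcal H$ for an integer-valued function $p$. For $t$ slightly below $c$, both $tu_\infty$ and $tu_\infty-p$ lie in $\mathcal H$. So $p=u_1+\tilde v+\mathrm{const}$ with $\|u_1\|_\infty<\frac12$ and $v$ bounded. By Zygmund's theorem \cite[Ch.~III]{Gar}, the outer function $e^{\pi(-\tilde p+ip)}$ is integrable against $\omega_i$. It is real on $\R$, hence constant. Thus $p$ is constant, a contradiction.

So $\T_{cu_\infty}$ is a non-invertible norm limit of invertible operators, and it is not bounded below. The modulus of our Blaschke product at $iq^j$ is $1-O((k/q)^j)$. Along a subsequence, $e^{2\pi i\vartheta(q^jx)}$ therefore tends almost everywhere to a constant. The distance to $H^\infty$ is invariant under dilations, and does not increase under bounded pointwise limits. If $\T_{cu+n\vartheta}$ were bounded below, so would be $\T_{cu_\infty}$.
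\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We may assume that $b>0$. We first show that every admissible $\psi$ comes from a space and a sequence. Let $E_0^*/E_0$ be the Blaschke product whose zeroes are the points $z_n$ associated with $\rho_0$. Its phase satisfies $\phi_0'\simeq1/\rho_0$. For every integer $M\ge1$, the function $E=E_0^M$ has a locally doubling phase, and $\rho\simeq\rho_0$. By Lemma \ref{test}(a), $\psi+M\phi_0/\pi$ has property $(P_{1/2})$ when $M$ is large. Theorem \ref{multiplier}, with $\delta=0$, gives a real separated sequence $\Lambda$ such that
\[
\sum_\Lambda g(\lambda)-\frac1\pi\int g\,d\mu=\int g\,d\psi+O(\|g\|_*).
\]
By \eqref{count} and Lemma \ref{conj}, $\psi_\Lambda=\psi+\tilde v+\mathrm{const}$. So $\Lambda$ is sampling, or interpolating, exactly when $\T_\psi$ is bounded below, or onto. We say that $\Lambda$ realises $\psi$.

Apply Lemma \ref{tree} with $2b<b'<\frac12$. For large $n$, the function $cu+n\vartheta$ has property $(P_b)$. By Lemma \ref{fail}, the sequences realising $\pm(cu+n\vartheta)$ give (i) and (ii).

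Next we claim that, for any $\frac1{10}$-Lipschitz $\rho\simeq\rho_0$, there are $G_j\in\G$ with
\begin{equation}\label{Gj}
\int G_j\,d\nu\to\infty,\qquad Z(G_j)=o\Big(\int G_j\,d\nu\Big).
\end{equation}
Otherwise $\int G\,d\nu\lesssim\int G\,d\vartheta+1$ on $\G$. By Lemmas \ref{test}(a) and \ref{Pb}, $cu+n\vartheta$ would then have property $(P_{1/4})$ for large $n$. This contradicts Lemmas \ref{suff} and \ref{fail}.

Choose $t<\frac12$ with $tb'>b$. Since $\pm tu\in\mathcal H$, the sequences realising $-tu$ and $tu$ are both sampling and interpolating. Lemma \ref{tree}, applied to the functions $G_j$, gives (iii) and (iv).

For the last statement, let $b<\frac12$ and apply Lemma \ref{tree} with $b'=b$. Put $E=A+iA'$ and $m(z)=\sum_{\mathcal C}(a-z)^{-1}$. Then $\Theta=(1+im)/(1-im)$, so $E$ is a Hermite-Biehler function and $\phi'=m'/(1+m^2)$. On $I(a,\frac12)$ we have $m(x)=(a-x)^{-1}+O(1)$. It follows that
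\[
\phi'(x)\lesssim\sum_{a\in\mathcal C}\frac1{1+(x-a)^2}\lesssim\frac1{\rho_0(x)},
\]
whence $\rho\gtrsim\rho_0$ and $\int g\,d\mu\lesssim Z(g)$. Each point of $\mathcal C$ has a neighbour at distance $1$, and the interval between them has $\mu$-measure $\pi$. So $\rho\lesssim1$ on $\mathcal C$, and $\rho\simeq\rho_0$.

Since $\Theta=1$ on $\Gamma$, the kernels at $\Gamma$ are orthogonal, and $\Gamma$ is interpolating. Lemma \ref{tree} and \eqref{Gj} give $d^+_{-b}(\Gamma)>0$.
\end{proof}

\end{document}
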